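\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\md}{\mathsf d}
\newcommand{\ddir}{\md_{\mathrm{dir}}}
\newcommand{\dsc}{\md_{\mathrm{sc}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sensitivity Sampling for $k$-Means:\\
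The Full Stability Trade-off and Coresets of Size $O(k/\eps^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coreset for $k$-means is a weighted point set that reproduces the cost of every set of $k$ centers within a factor $1\pm\eps$. An instance is $\beta$-stable if using $k-1$ centers instead of $k$ raises the optimum by a factor of at least $1+\beta$. Bansal, Cohen-Addad, Prabhu, Saulpic and Schwiegelshohn obtained coresets of size $\widetilde O(k/\eps^2)$ for constant $\beta$, with a loss of $1/\beta$ for smaller $\beta$.

We determine the dependence on $\beta$ and remove the hidden logarithms. Let $\sigma$ be $1/\beta$ truncated to $[1,k]$. Stratified sensitivity sampling, started from any constant-factor solution and unaware of $\beta$, gives coresets of size
\[
O\Big(\frac{k}{\eps^2}+\frac{\sigma}{\eps^4}\log\Big(1+\frac{k\eps^2}{\sqrt\sigma}\Big)\Big).
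\]
This is $O(k/\eps^2)$ for constant $\beta$, which is optimal, and $O(k^{3/2}/\eps^2)$ for every input. For coresets made of input points we prove lower bounds that match up to polylogarithmic factors for all $k,\eps,\beta$. If $1/\eps$ is polynomial in $k$, they match up to a constant factor when $k\eps^2\le\sqrt\sigma$, and up to $O(\log\log k)$ otherwise. In particular, constant error can require $\Omega(k\log k/\log\log k)$ points.
\end{abstract}

\section{Introduction}
A coreset lets an algorithm work on a small weighted sample in place of a large data set. The usual way to build one is sensitivity sampling \cite{LS10,FL11}: a point is drawn with probability proportional to an upper bound on the share of the cost that it can carry, and it is weighted by the inverse of that probability.

\paragraph{Euclidean $k$-means.}
For a finite multiset $P\subset\R^d$ and a set $S$ of $k$ centers, let $\cost(p,S)=\min_{x\in S}\|p-x\|^2$ and $\cost(P,S)=\sum_{p\in P}\cost(p,S)$. Let $\opt_k$ be the least cost achievable with $k$ centers. Following Ostrovsky, Rabani, Schulman and Swamy \cite{ORSS12}, $P$ is \emph{$\beta$-stable} if $\opt_{k-1}\ge(1+\beta)\opt_k$. Every input is $0$-stable.

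\paragraph{Known coreset bounds.}
The worst-case coreset size is $\widetilde\Theta(k\eps^{-2}\min(\sqrt k,\eps^{-2}))$, where tildes hide powers of $\log(k/\eps)$. The upper bounds are from \cite{CLSS22,CLSSS22}. The lower bounds are from \cite{HLW24} for large $\eps$ and from \cite{HHLX26,PSS26} for small $\eps$. Bansal et al.\ \cite{BCPSS24} proved that Algorithm~\ref{alg:iid} attains this size. Their main theorem is that it needs only $\widetilde O(k/\eps^2)$ samples when $\beta=\Omega(1)$. For smaller $\beta$ their argument gives $\widetilde O(k/(\beta\eps^2))$, and it uses a $(1+\beta/2)$-approximate initial solution. The lower bound they prove for stable inputs is $\Omega(k/\eps^2)$. This leaves two questions.

\begin{question}
How does the optimal coreset size depend on $\beta$?
\end{question}
\begin{question}
Are the logarithmic factors in these bounds necessary?
\end{question}

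We study the algorithm of \cite{BCPSS24} and a stratified variant that keeps the mass of each cluster exact. Preserving cluster masses is an idea also used in \cite{PSSW26,HHLX26,PSS26}.

\begin{algorithm}[Sensitivity Sampling \cite{BCPSS24}]\label{alg:iid}
Take an $O(1)$-approximate solution $A=\{a_1,\dots,a_k\}$ with clusters $C_1,\dots,C_k$ of sizes $n_1,\dots,n_k$. For $p\in C_j$ let
\[
\mu(p)=\frac14\Big(\frac1{kn_j}+\frac{\cost(p,A)}{k\,\cost(C_j,A)}+\frac{\cost(p,A)}{\cost(P,A)}+\frac{\cost(C_j,A)}{n_j\,\cost(P,A)}\Big).
\]
Draw $m$ points independently from $\mu$, and give a drawn point $q$ the weight $1/(m\mu(q))$.
\end{algorithm}

\begin{algorithm}[Stratified Sensitivity Sampling]\label{alg:strat}
With $A$ and $\mu$ as above, do the following for each $j$.
\begin{enumerate}
\item Draw $m_j=\lceil m\mu(C_j)\rceil$ points independently from $\mu$ conditioned on $C_j$. Give a drawn point $q$ the weight $w_q=\mu(C_j)/(m_j\mu(q))$, and let $W_j$ be the sum of these weights.
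\item If $W_j>n_j$, multiply the weights by $n_j/W_j$. Otherwise add the point of $C_j$ nearest to $a_j$, with weight $n_j-W_j$.
\end{enumerate}
The output has at most $m+2k$ points.
\end{algorithm}

\subsection{Our Results}
Throughout the paper,
\[
\sigma=\min\{k,\max\{1,1/\beta\}\},\qquad
\tau=\frac{k\eps^2}{\sqrt\sigma},\qquad
M=\frac k{\eps^2}+\frac{\sigma}{\eps^4}\log(1+\tau).
\]

\begin{theorem}\label{thm:upper}
Let $k\ge2$, $0<\eps\le1/2$ and $\beta\ge0$, and let $P$ be $\beta$-stable. Algorithm~\ref{alg:strat} with $m\ge CM$, and Algorithm~\ref{alg:iid} with $m\ge C(M+k\eps^{-2}\log k)$, each return an $\eps$-coreset with probability at least $0.9$. The constant $C$ depends only on the approximation factor of $A$.
\end{theorem}

Since $\log(1+\tau)\le\tau$, we have $M\le2k\sqrt\sigma/\eps^2$. The theorem therefore has the following consequences.
\begin{itemize}
\item For $\beta=\Omega(1)$ there are coresets of size $O(k/\eps^2)$, which is optimal up to a constant for all $k$ and $\eps$. Algorithm~\ref{alg:iid} needs $\Theta(k\eps^{-2}\log k)$ samples in this case (Remark~\ref{rem:iid}).
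\item The loss for small $\beta$ is at most $1/\sqrt\beta$ instead of $1/\beta$. Moreover, size $\widetilde O(k/\eps^2)$ is already reached at $\beta=1/(k\eps^2)$.
\item On arbitrary inputs, both algorithms give size $O(k^{3/2}/\eps^2)$ with no logarithmic factor.
\end{itemize}
Theorem~\ref{thm:upper} also holds for $k$-median (Remark~\ref{rem:median}). For $k$-means, the bound $M$ is essentially the truth, including its logarithm.

\begin{theorem}\label{thm:lower}
There is $\eps_0>0$ such that for all $k\ge2$, $0<\eps\le\eps_0$ and $\beta\ge0$, some $\beta$-stable Euclidean instance forces every $\eps$-coreset of nonnegatively weighted input points to have size
\begin{enumerate}
\item[(a)] $\Omega(k/\eps^2)$ in all cases \cite{BCPSS24};
\item[(b)] $\Omega(M/\log\log(16+\tau))$ if $\tau\ge1$;
\item[(c)] $\Omega_B(M)$ if $\tau\le1$ and $\eps\ge k^{-B}$, for any fixed $B>0$;
\item[(d)] $\Omega(M/\log^5(1/\eps))$ if $\tau\le1$.
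\end{enumerate}
\end{theorem}

For such coresets the worst-case size is thus $\Theta(k^{3/2}/\eps^2)$ when $k^{-O(1)}\le\eps\le k^{-1/4}$. On the other hand, the natural guess $O(k\eps^{-2}\min(\sqrt k,\eps^{-2}))$ is false, because (b) gives $\Omega(k\log k/\log\log k)$ at $\eps=\eps_0$.

Two gaps remain: the factor $\log\log(16+\tau)$ in (b), and the factor $\log^5(1/\eps)$ when $1/\eps$ is superpolynomial in $k$. We prove no lower bound for coresets that use points outside $P$.

\subsection{Related Work and Technical Overview}
Table~\ref{tab} compares the bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c}
Inputs & Earlier upper bound & Earlier lower bound & Theorem~\ref{thm:upper}\\\hline
$\beta=\Omega(1)$ & $\widetilde O(k\eps^{-2})$ \cite{BCPSS24} & $\Omega(k\eps^{-2})$ \cite{BCPSS24} & $O(k\eps^{-2})$\\
$1/k\le\beta\le1$ & $\widetilde O(k\eps^{-2}/\beta)$ \cite{BCPSS24} & $\Omega(k\eps^{-2})$ \cite{BCPSS24} & $O(M)\le O(k\eps^{-2}/\sqrt\beta)$\\
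all, $\eps\le k^{-1/4}$ & $\widetilde O(k^{3/2}\eps^{-2})$ \cite{CLSSS22} & $\widetilde\Omega(k^{3/2}\eps^{-2})$ \cite{HHLX26,PSS26} & $O(k^{3/2}\eps^{-2})$\\
all, $\eps\ge k^{-1/4}$ & $\widetilde O(k\eps^{-4})$ \cite{CLSS22} & $\Omega(k\eps^{-4})$ \cite{HLW24} & $O(k\eps^{-4}\log(2k\eps^4))$
\end{tabular}
\caption{Coreset sizes for Euclidean $k$-means.}\label{tab}
\end{table}

\paragraph{Earlier chaining analyses.}
We keep three ingredients of earlier work: the reduction to a Gaussian process \cite{CLSS22}, the classification of clusters by their distance to the solution \cite{CLSSS22}, and the subtraction of $\cost(a_j,S)$ from the cost of each point \cite{HLW24,BCPSS24}. In \cite{BCPSS24}, stability is used to show that a center interacting with many clusters makes a solution expensive, which lowers the relative variance.

\paragraph{Our use of stability.}
We use stability to shrink the set of solutions. A solution of cost $\Lambda\cdot\opt_k$ must keep all but $O(\sigma\Lambda)$ of its centers near optimal ones. After rescaling, the displacements of all $k$ centers lie in a single Euclidean ball of squared radius $O(\sigma\Lambda)$.

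Consider clusters whose distance to $S$ is $t$ times their radius. Covering this ball shows that about $\sigma t^2/\eps^2$ samples suffice for them. Treating each cluster separately shows that about $k^2/(t\eps)^2$ samples suffice. The two bounds meet at $k\sqrt\sigma/\eps^2$.

\paragraph{Removing the logarithms.}
On a cluster, the cost is a fixed function plus a minimum of $k$ affine functions. We give their slopes and their intercepts separate metrics. The slopes are shared by all clusters, so their contribution is of lower order even after losing powers of $\log k$. To avoid losing powers of $\log(1/\eps)$ there, we use Talagrand's bound for uniformly convex sets \cite{Tal14}. Convexity is used for a similar purpose in hypergraph sparsification \cite{Lee23,JLS23}. The intercepts are described by few linear forms, and at the critical value of $t$ their entropy has no logarithm.

\paragraph{Lower bounds.}
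We adapt the far-apart copies of \cite{HLW24}, in the form given in \cite{HHLX26}. We add clusters that fix the price of freeing a center, which makes the instance stable. We then insert one of three gadgets. The gadget for (d) is that of \cite{HHLX26}. The gadget for (b) is built from linear maps over $\F_2$. It covers a random labeling by monochromatic sets, as in the VC-dimension bound of \cite{EA07} for $k$-fold unions, but it does so with constant margin.

\subsection{Notation and Definitions}
We write $X\lesssim Y$ for $X=O(Y)$, where the constant may depend on the approximation factor of $A$, and $X\asymp Y$ for $X=\Theta(Y)$. Logarithms are natural.

\begin{definition}
A set $\Omega$ with weights $w_q\ge0$ is an \emph{$\eps$-coreset} of $P$ if $\sum_{q\in\Omega}w_q\cost(q,S)\in(1\pm\eps)\cost(P,S)$ for every set $S$ of at most $k$ centers.
\end{definition}

We treat solutions as $k$-tuples, repeating centers if needed. We ignore the trivial case $\opt_k=0$. We assume that all $C_j$ are nonempty, since an unused center can be moved to a data point. If $\cost(C_j,A)=0$, the ratio $\cost(p,A)/\cost(C_j,A)$ is read as $1/n_j$. When a point is under discussion, $j$ denotes the index of its cluster.

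\subsection{Further Related Work}
Other assumptions on the input have been used to analyze uniform sampling \cite{CK26,HHX26} and determinantal sampling \cite{CMRT26}. The worst-case lower bound of \cite{PSS26} also covers coresets with points outside $P$. No such extension is possible for Theorem~\ref{thm:lower}(a) in its full range: when $\beta$ is of order $\eps^{-2}$, the $k$ centroids and an additive offset suffice \cite{BCPSS24}.

\section{The Analysis of Sensitivity Sampling}
\subsection{Roadmap of the Analysis}
Scale $P$ so that $\cost(P,A)=1$, and hence $\opt_k\asymp1$. Put
\[
\pi_j=\cost(C_j,A)+\frac1k,\qquad r_j^2=\frac{\pi_j}{n_j},\qquad \rho_p^2=\|p-a_j\|^2+r_j^2 .
\]
Then $\sum_j\pi_j=2$, $\mu(C_j)=\pi_j/2$ and $\mu(p)\ge\rho_p^2/4$.

Fix any integers $m_j\in[m\pi_j/4,\,2m\pi_j]$. Let $Q$ be the weighted multiset drawn as in Step 1 of Algorithm~\ref{alg:strat} with these counts. Weighted sums over $Q$ are unbiased for sums over $P$, and every outcome satisfies
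\begin{equation}\label{eq:w}
|Q|\le4m,\qquad w_q\le\frac8{m\rho_q^2}.
\end{equation}
For $S=(x_1,\dots,x_k)$ let $h_{ij}=\|x_i-a_j\|^2$ and $d_j^2=\min_ih_{ij}$. Define
\begin{equation}\label{eq:f}
f_S(p)=\cost(p,S)-d_j^2-\|p-a_j\|^2
=\min_i\{h_{ij}-2\ip{p-a_j}{x_i-a_j}\}-\min_ih_{ij}.
\end{equation}
We use the parameters
\[
T^*=(k^2/\sigma)^{1/4},\quad T=\min\{T^*,1/\eps\},\quad K=\sigma T^2\log(2T^*/T),\quad \Xi=\sqrt{\log k}\,\log(2T).
\]
Since $\tau=(\eps T^*)^2$, we have $M\asymp(k+K)/\eps^2$. Since $k^{1/4}\le T^*\le k^{1/2}$, we have $\log(2T)\asymp\min\{\log k,\log(2/\eps)\}$ and $\log k\lesssim\log(2T)\log(2T^*/T)$. The last bound gives
\begin{equation}\label{eq:absorb}
\sigma\,\Xi^2\log^2(2T)\lesssim K .
\end{equation}

\begin{proposition}\label{prop:main}
If $m\ge(k+K)/\eps^2$, then
\[
\E_Q\sup_S\frac{\big|\sum_{q\in Q}w_qf_S(q)-\sum_{p\in P}f_S(p)\big|}{\cost(P,S)}\lesssim\eps .
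\]
\end{proposition}

Section~\ref{sec:class} gives each solution a discrete label, and Section~\ref{sec:sym} reduces the proposition to a single label. Sections~\ref{sec:nets} and~\ref{sec:chain} treat one label. Section~\ref{sec:finish} deduces Theorem~\ref{thm:upper}.

\subsection{Classifying Clusters and Centers}\label{sec:class}
\subsubsection{Types of Clusters}
The \emph{level} $\Lambda$ of $S$ is the least number in $\{1,2,4,\dots\}$ that is at least $\cost(P,S)$. Thus $\Lambda\asymp\cost(P,S)$. The \emph{type} $t_j$ of $C_j$ is the least number in $\{1,2,4,\dots\}$ for which $R_j:=t_jr_j\ge d_j$. We have $R_j^2\le r_j^2+4d_j^2$ and $n_jd_j^2\le2\cost(C_j,S)+2\cost(C_j,A)$, so
\begin{equation}\label{eq:budget}
\sum_jn_jd_j^2\le\sum_j\pi_jt_j^2\le18\Lambda .
\end{equation}
The triangle inequality gives
\begin{equation}\label{eq:fbound}
|\cost(p,S)-d_j^2|\le2\rho_pd_j+\rho_p^2\le3t_j\rho_p^2,\qquad
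|f_S(p)|\le2\rho_pd_j+2\rho_p^2\le4t_j\rho_p^2 .
\end{equation}

\subsubsection{Exploiting Stability: Private and Free Centers}
If $\sigma=k$, we call every center \emph{free}. Otherwise $\beta\ge1/\sigma$, and we fix optimal centers $o_1,\dots,o_k$. Let $D_i=\frac1{10}\min_{l\ne i}\|o_i-o_l\|$, which is positive by stability. The open balls $B(o_i,5D_i)$ are disjoint. A center of $S$ is \emph{private} if, for some $i$, it lies within distance $D_i$ of $o_i$ and is the only center of $S$ in $B(o_i,5D_i)$. We order $S$ so that this center is $x_i$. All other centers are free.

We write every center as $x_i=u_i+b_iv_i$ with $\|v_i\|\le1$, using an \emph{anchor} $u_i$ and a \emph{scale} $b_i$.
\begin{itemize}
\item For a private center, $u_i=o_i$ and $b_i=D_i$.
\item For a free center, $u_i$ is a nearest point of $A$ and $b_i=\|x_i-u_i\|$. If $b_i=0$ we take $v_i=0$.
\end{itemize}

\begin{lemma}\label{lem:stable}
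There is a constant $C_0\ge1$ such that, with $s=C_0\sigma\Lambda$, every solution of level $\Lambda$ has at most $s$ free centers and satisfies $\sum_i\|v_i\|^2\le s$.
\end{lemma}
\begin{proof}
This is clear if $\sigma=k$. Otherwise let the optimal cluster of $o_i$ have size $n_i^*$ and cost $c_i^*$. Delete $o_i$ and send its cluster to the nearest other optimal center. Stability gives $\opt_k/\sigma\le c_i^*+200n_i^*D_i^2$. With $\theta_i=\min\{1,\dist(o_i,S)/D_i\}$, it follows that
\[
\frac{\opt_k}{\sigma}\sum_i\theta_i^2\le\opt_k+200\sum_in_i^*\cost(o_i,S)\le401\,\opt_k+400\,\cost(P,S).
\]
So $\sum_i\theta_i^2\lesssim\sigma\Lambda$. Let $e\le\sum_i\theta_i^2$ be the number of $i$ with $\dist(o_i,S)>D_i$. Each of the other $k-e$ balls contains a center, so at most $e$ of them contain more than one. Hence at most $2e$ centers are free. A private center has $\|v_i\|=\theta_i$.
\end{proof}

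\subsubsection{Labels and the Partition of the Sample}
For a free center, let $\bar b_i$ be the least element of $\{3R_1,\dots,3R_k,\infty\}$ that is at least $b_i$. For a private center, let $\bar b_i=b_i$. Put $\bar v_i=(x_i-u_i)/\bar b_i$, so that $\|\bar v_i\|\le\|v_i\|$.

\begin{definition}[Label]
The \emph{label} of $S$ consists of $\Lambda$, the types $t_j$, the set of private indices, and the pairs $(u_i,\bar b_i)$ for the free indices.
\end{definition}

By \eqref{eq:budget}, the positive integers $t_j^2$ sum to at most $18k\Lambda$. So the number of labels of level $\Lambda$ is at most
\begin{equation}\label{eq:labels}
\binom{18k\Lambda}{k}\,2^k\,(k(k+1))^s\le\exp\big(O(k\log(2\Lambda)+\sigma\Lambda\log k)\big).
\end{equation}

A point $q\in Q$ is \emph{locked} if, for some private index $i$, both $q$ and $a_j$ are within distance $2D_i$ of $o_i$. An unlocked point is \emph{inner} if $\rho_q\le R_j$ and \emph{outer} otherwise. This partition depends on $S$ only through its label.

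\begin{lemma}\label{lem:relevant}
If $q$ is locked by $i$, then $x_i$ is a nearest center to both $q$ and $a_j$. If $q$ is unlocked and $x_i$ is a nearest center to $q$ or to $a_j$, then $b_i\le3R$ and $\|u_i-a_j\|\le6R$, where $R=\max\{\rho_q,R_j\}$.
\end{lemma}
\begin{proof}
In the first case, both points are within $3D_i$ of $x_i$ and at least $3D_i$ from every other center.

In the second case, $\|x_i-q\|\le d_j+\rho_q\le2R$ and $\|x_i-a_j\|\le3R$. If $x_i$ is free, then $b_i\le\|x_i-a_j\|\le3R$. If it is private, one of $q,a_j$ is farther than $2D_i$ from $o_i$, and hence farther than $D_i$ from $x_i$. So again $b_i\le3R$. Finally $\|u_i-a_j\|\le b_i+\|x_i-a_j\|\le6R$.
\end{proof}

\subsection{Applying a Symmetrization Argument}\label{sec:sym}
By continuity and monotone convergence, we may restrict $S$ to an arbitrary finite family. Let $X_S=\sum_{q\in Q}g_qw_qf_S(q)$ with independent standard Gaussians $g_q$. By symmetrization \cite{LT91}, the expectation in Proposition~\ref{prop:main} is at most $\sqrt{2\pi}\,\E_Q\E_g\max_S|X_S|/\cost(P,S)$. From now on we fix an arbitrary outcome $Q$. By \eqref{eq:w}, \eqref{eq:budget} and \eqref{eq:fbound},
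\begin{equation}\label{eq:var}
\E_gX_S^2\lesssim\sum_j\frac{m_jt_j^2}{m^2}\lesssim\frac\Lambda m .
\end{equation}

\begin{lemma}[One Label]\label{lem:label}
If $m\ge(k+K)/\eps^2$ and $S$ ranges over the solutions with a given label of level $\Lambda$, then $\E_g\max_SX_S\lesssim\eps\Lambda$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main} from Lemma~\ref{lem:label}]
For each label let $Z=\max_S|X_S|/\Lambda$, the maximum being over that label. The lemma, the symmetry of $g$ and \eqref{eq:var} give $\E Z\lesssim\eps$.

By \eqref{eq:labels} there is $H_\Lambda\asymp k\log(2\Lambda)+\sigma\Lambda\log k$, with $H_\Lambda\ge1$, such that level $\Lambda$ has at most $e^{H_\Lambda}/\Lambda$ labels. By \eqref{eq:absorb}, $H_\Lambda/(m\Lambda)\lesssim\eps^2$. By \eqref{eq:var}, $Z$ is an $O(1/\sqrt{m\Lambda})$-Lipschitz function of $g$. Gaussian concentration therefore gives a constant $C'$ with $\Pr[Z>C'y\eps]\le e^{-y^2H_\Lambda}$ for all $y\ge1$. The sum of these probabilities over all labels of all levels is at most $2e^{1-y^2}$. Integrating over $y$ finishes the proof.
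\end{proof}

\subsection{Bounding the Net Sizes}\label{sec:nets}
We state our net bounds through a functional that can be added over several metrics. For a pseudometric $\md$ on a finite set and $\alpha\ge0$, let $\Gamma_\alpha(\md)$ be the infimum of $\E\max_SY_S$ over the centered Gaussian processes $Y$ that satisfy
\[
\md(S,S')\le\big(\E(Y_S-Y_{S'})^2\big)^{1/2}+\alpha\qquad\text{for all }S,S'.
\]
Note that $\Gamma_{c\alpha}(c\md)=c\,\Gamma_\alpha(\md)$. Let $\cN(\md,\zeta)$ be the least number of parts in a partition into sets of diameter at most $\zeta$. The next three lemmas are proved in Appendix~\ref{app}.

\begin{lemma}[Comparison]\label{lem:compare}
(i) $\Gamma_\alpha(\md)\lesssim\int_{\alpha/4}^\infty\sqrt{\log\cN(\md,\zeta)}\,d\zeta$.

(ii) If vectors $z_S\in\R^n$ satisfy $\|z_S-z_{S'}\|^2\le\sum_l\md_l(S,S')^2$, then for all $\alpha_l\ge0$,
\[
\E\max_S\ip g{z_S}\lesssim\sum_l\Gamma_{\alpha_l}(\md_l)+\Big(n\sum_l\alpha_l^2\Big)^{1/2}.
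\]
\end{lemma}

The other two lemmas concern any finite family of tuples $v=(v_1,\dots,v_k)$ with $\|v_i\|\le1$ and $\sum_i\|v_i\|^2\le s$, where $s\ge1$. The vectors $e_q$ and $e_{ij}$ are fixed and have norm at most $1$.

\begin{lemma}[Slopes]\label{lem:dir}
Let $\omega_q\ge0$ have sum at most $1$, and let $\ddir(v,v')^2=\sum_q\omega_q\max_i\ip{e_q}{v_i-v_i'}^2$. Then $\Gamma_0(\ddir)\lesssim\sqrt s\log k$ and $\Gamma_\eps(\ddir)\lesssim\sqrt s\,\Xi$.
\end{lemma}

\begin{lemma}[Intercepts]\label{lem:int}
For nonempty $J\subseteq[k]$, let $\md_J(v,v')$ be the largest of the numbers $|\ip{e_{ij}}{v_i-v_i'}|$ and $\big|\|v_i\|-\|v_i'\|\big|$ over $i\in[k]$ and $j\in J$. For $\eta>0$ put $\Theta=\log(2+k|J|\eta^2/s)$. Then
\[
\Gamma_\eps(\min\{\md_J,\eta\})\lesssim\sqrt{s\Theta}\,\min\{\Theta,\log(2+\eta/\eps)\}.
\]
In particular, taking $\eta=2$ gives $\Gamma_\eps(\md_{[k]})\lesssim\sqrt s\,\Xi$.
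\end{lemma}

\subsection{The Chaining Argument}\label{sec:chain}
We now prove Lemma~\ref{lem:label}. Fix a label. For $Q'\subseteq Q$ let
\[
\cG(Q')=\E_g\max_S\sum_{q\in Q'}g_qw_qf_S(q).
\]
This is subadditive over disjoint sets, so we may treat the classes of points separately. Let $e_q=(q-a_j)/\rho_q$, and let $e_{ij}$ be the unit vector along $u_i-a_j$ (or $0$ if $u_i=a_j$). Primes refer to a second solution $S'$ with the same label. We will use the identity
\begin{equation}\label{eq:h}
h_{ij}=\|u_i-a_j\|^2+2b_i\|u_i-a_j\|\ip{e_{ij}}{v_i}+b_i^2\|v_i\|^2 .
\end{equation}
It also holds with $(\bar b_i,\bar v_i)$ in place of $(b_i,v_i)$ when $\bar b_i<\infty$.

\subsubsection{Locked Points}
All locked points of $C_j$ are locked by the same index $i$. By Lemma~\ref{lem:relevant} they satisfy $f_S(q)=-2\ip{q-a_j}{x_i-a_j}$, with $\|x_i-a_j\|\le R_j$. Hence, by \eqref{eq:w}, Cauchy--Schwarz and \eqref{eq:budget},
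\[
\cG(\text{locked})\le\sum_j2R_j\Big(\sum_{q\in Q\cap C_j}w_q^2\rho_q^2\Big)^{1/2}
\lesssim\sum_j\frac{t_j\sqrt{m_j}}m\lesssim\sqrt{\frac{k\Lambda}m}\le\eps\Lambda .
\]

\subsubsection{Outer Points}
Let $\varphi_q(b)=\min\{b/\rho_q,6\}$. We claim that every outer point satisfies
\begin{equation}\label{eq:outer}
\frac{|f_S(q)-f_{S'}(q)|}{\rho_q^2}\lesssim\max_i|\ip{e_q}{v_i-v_i'}|+\md_{[k]}(v,v')+\max_i|\varphi_q(b_i)-\varphi_q(b_i')| .
\end{equation}
Call $i$ active if it indexes a nearest center to $q$ or to $a_j$, in $S$ or in $S'$. By Lemma~\ref{lem:relevant}, an active $i$ has $\|u_i-a_j\|\le6\rho_q$ and $\min\{b_i,b_i'\}\le3\rho_q$.

Suppose that some active $i$ has $\max\{b_i,b_i'\}>6\rho_q$. Then the last term of \eqref{eq:outer} is at least $3$, while the left side is at most $8$ by \eqref{eq:fbound} and $d_j\le\rho_q$.

Otherwise every active $i$ has $b_i,b_i'\le6\rho_q$, so $|b_i-b_i'|=\rho_q|\varphi_q(b_i)-\varphi_q(b_i')|$. For both solutions, the minima in \eqref{eq:f} may be restricted to active indices. The claim then follows from \eqref{eq:h} and $x_i-x_i'=b_i(v_i-v_i')+(b_i-b_i')v_i'$.

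To handle the last term of \eqref{eq:outer}, define
\[
\dsc(S,S')^2=\frac1{4m}\sum_{q\in Q}\max_i(\varphi_q(b_i)-\varphi_q(b_i'))^2,\qquad
\Phi(b)=\frac1{4m}\sum_{q\in Q}\varphi_q(b)\in[0,6].
\]
Each $\varphi_q$ is nondecreasing and private scales are fixed, so $\dsc^2\le6\sum_{i\text{ free}}|\Phi(b_i)-\Phi(b_i')|$. Rounding the at most $s$ values $\Phi(b_i)$ gives $\log\cN(\dsc,\zeta)\lesssim s\log(2+k/\zeta)$. As $\dsc\le6$, Lemma~\ref{lem:compare}(i) gives $\Gamma_0(\dsc)\lesssim\sqrt{s\log k}$.

By \eqref{eq:w} and \eqref{eq:outer}, the vectors $(w_qf_S(q))_{q\text{ outer}}$ have squared distances $\lesssim(\ddir^2+\md_{[k]}^2+\dsc^2)/m$, where $\omega_q=1/(4m)$. Lemmas~\ref{lem:compare}--\ref{lem:int} and \eqref{eq:absorb} yield
\[
\cG(\text{outer})\lesssim\eps+\Xi\sqrt{s/m}\lesssim\eps\Lambda .
\]

\subsubsection{Inner Points: Separating Slopes from Intercepts}
Let $E_j=\{i:\bar b_i\le3R_j,\ \|u_i-a_j\|\le6R_j\}$. This set depends only on the label. Define the intercepts $\xi_{ij}=h_{ij}-d_j^2\ge0$ and the function
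\[
\psi_j(\xi)=\int_0^\xi\min\{r_j^{-2},\,400R_j^2/\zeta^2\}\,d\zeta\ \in[0,40t_j].
\]
Put $\Delta_j(S,S')=\max_{i\in E_j}|\psi_j(\xi_{ij})-\psi_j(\xi_{ij}')|$.

\begin{lemma}\label{lem:inner}
If $q\in C_j$ is an inner point, then
\[
w_q|f_S(q)-f_{S'}(q)|\lesssim\frac1m\Big(t_j\max_i|\ip{e_q}{\bar v_i-\bar v_i'}|+\Delta_j(S,S')\Big)
\]
and $\Delta_j(S,S')\lesssim t_j^2\min\{\md_{\{j\}}(\bar v,\bar v'),\,1/t_j\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:relevant} and the definition of $\bar b_i$, the nearest centers to $q$ and to $a_j$ have indices in $E_j$. So $f_S(q)=\min_{i\in E_j}\{\xi_{ij}-2\ip{q-a_j}{x_i-a_j}\}$. The nearest center to $a_j$ shows that this minimum is at most $2\rho_qR_j$. For $i\in E_j$ we have $\|x_i-a_j\|\le9R_j$, so the linear term has absolute value at most $18\rho_qR_j$. The minimum is therefore unchanged if each $\xi_{ij}$ is capped at $20\rho_qR_j$.

Below this cap the derivative of $\psi_j$ is at least $\rho_q^{-2}$. Hence the capped intercepts of $S$ and $S'$ differ by at most $\rho_q^2\Delta_j$. The linear terms differ by at most $6R_j\rho_q|\ip{e_q}{\bar v_i-\bar v_i'}|$, and $R_j\le t_j\rho_q$. With \eqref{eq:w} this proves the first bound.

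By \eqref{eq:h}, $|h_{ij}-h_{ij}'|\lesssim R_j^2\,\md_{\{j\}}(\bar v,\bar v')$ for $i\in E_j$. The same bound then holds for the change in $d_j^2=\min_{i\in E_j}h_{ij}$, and so for the change in $\xi_{ij}$. The second bound follows because $\psi_j$ is $r_j^{-2}$-Lipschitz and bounded by $40t_j$.
\end{proof}

\subsubsection{Trading off the Net Size and Variance}
Here $\ddir$ and $\md_J$ are evaluated at $\bar v$, and we consider only clusters that contain inner points.

\paragraph{Case 1 (types $t\le T$).}
Let $J$ be the set of clusters of type $t$ and let $Q_t$ be their inner points. Put $\Lambda_t=t^2\sum_{j\in J}\pi_j$. Then
\[
\sum_t\Lambda_t\le18\Lambda,\qquad |Q_t|\le2m\Lambda_t/t^2,\qquad |J|\le k\Lambda_t/t^2 .
\]
By Lemma~\ref{lem:inner}, with $\omega_q$ uniform on $Q_t$,
\[
\sum_{q\in Q_t}w_q^2(f_S(q)-f_{S'}(q))^2\lesssim\frac{\Lambda_t}m\Big(\ddir^2+t^2\min\{\md_J,1/t\}^2\Big).
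\]
We apply Lemma~\ref{lem:int} with $\eta=1/t$. Here $k|J|\eta^2/s\lesssim k^2/(\sigma t^4)=(T^*/t)^4$, so $\Theta\lesssim\log(2T^*/t)$. The minimum in that lemma is then $O(\log(2T/t))$.

In Lemma~\ref{lem:compare}(ii) we take $\alpha_1=\eps\sqrt{\Lambda_t/m}$ and $\alpha_2=t\alpha_1$. Its last term is $O(\eps\Lambda_t)$ by the bound on $|Q_t|$. Therefore
\[
\cG(Q_t)\lesssim\eps\Lambda_t+\sqrt{\frac{s\Lambda}m}\Big(\Xi+t\sqrt{\log(2T^*/t)}\,\log(2T/t)\Big).
\]
Sum over the powers of two $t\le T$. The last summand decays geometrically as $t$ decreases, up to powers of $\log(2T/t)$. Using \eqref{eq:absorb}, we get
\[
\sum_{t\le T}\cG(Q_t)\lesssim\eps\Lambda+\Lambda\sqrt{\frac\sigma m}\Big(\Xi\log(2T)+T\sqrt{\log(2T^*/T)}\Big)
\lesssim\eps\Lambda+\Lambda\sqrt{\frac Km}\lesssim\eps\Lambda .
\]

\paragraph{Case 2 (types $t>T$).}
Let $Q_>$ be the set of remaining inner points. If $T=1/\eps$, we bound every term by its absolute value. By \eqref{eq:w}, \eqref{eq:fbound} and \eqref{eq:budget}, this gives $\cG(Q_>)\lesssim\sum_{t_j>T}\pi_jt_j\lesssim\eps\Lambda$.

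Now let $T=T^*$. By Lemma~\ref{lem:inner}, with $\omega_q$ proportional to $t_j^2$,
\[
\sum_{q\in Q_>}w_q^2(f_S(q)-f_{S'}(q))^2\lesssim\frac\Lambda m\ddir^2+\sum_{t_j>T}\frac{\pi_j}m\Delta_j^2 .
\]
Each $\Delta_j$ is the maximum metric on a subset of a cube of side $40t_j$ and dimension at most $k$. So $\Gamma_0(\Delta_j)\lesssim t_j\sqrt k$ by Lemma~\ref{lem:compare}(i). Since $\sqrt{\pi_j}\le\pi_j\sqrt k$, Lemma~\ref{lem:compare}(ii) with all $\alpha_l=0$ gives
\[
\cG(Q_>)\lesssim\sqrt{\frac{s\Lambda}m}\log k+\frac k{\sqrt m}\sum_{t_j>T}\pi_jt_j
\lesssim\frac\Lambda{\sqrt m}\Big(\sqrt\sigma\log k+\frac k{T^*}\Big).
\]
Finally $k/T^*=\sqrt\sigma\,T^*\asymp\sqrt K$ and $\log k\lesssim T^*$, so $\cG(Q_>)\lesssim\eps\Lambda$. This completes the proof of Lemma~\ref{lem:label}.

\subsection{Completing the Proof}\label{sec:finish}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to obtain error $O(\eps)$, since dividing $\eps$ by a constant changes $M$ by a constant factor. Let $F_S(p)=\cost(p,S)-d_j^2$. By \eqref{eq:w}, the sum $\sum_qw_q\|q-a_j\|^2$ has mean $1$ and variance at most $8/m$. So Proposition~\ref{prop:main} also holds with $F_S$ in place of $f_S$. The only other error in the cost is $\sum_j(W_j-n_j)d_j^2$. Here $W_j$ has mean $n_j$ and is a sum of independent variables in $[0,8n_j/(m\pi_j)]$.

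\emph{Algorithm~\ref{alg:strat}.} The counts $m_j$ are in the required range because $m\ge k$. Step 2 makes every cluster mass exact, so we only need to bound its effect on $\sum_qw_qF_S(q)$. Let $\eta_j=|W_j/n_j-1|$, so that $\E\eta_j^2\le8/(m\pi_j)$.

Rescaling changes each weight by a fraction of at most $\eta_j$. An added point $p$ has weight $\eta_jn_j$ and satisfies $\rho_p^2\le2r_j^2$. In either case, \eqref{eq:w} and \eqref{eq:fbound} bound the change on $C_j$ by $O(\eta_j\pi_jt_j)$. By \eqref{eq:budget}, for every $S$,
\[
\sum_j\eta_j\pi_jt_j\le\sqrt{18\Lambda}\,\Big(\sum_j\pi_j\eta_j^2\Big)^{1/2}.
\]
The last factor does not depend on $S$ and has expectation $O(\sqrt{k/m})=O(\eps)$. Markov's inequality finishes this case.

\emph{Algorithm~\ref{alg:iid}.} We have $m\pi_j\ge C\eps^{-2}\log k$. By Chernoff's bound, with probability $0.99$ every cluster receives $m_j\in(1\pm\eps)m\pi_j/2$ samples. Condition on these counts. The sample is then distributed as $Q$, and its weights are within a factor $1\pm\eps$ of the $w_q$. A second application of Chernoff's bound gives $|W_j-n_j|\le\eps n_j$ for all $j$ with probability $0.99$. By \eqref{eq:budget} the mass error is then $O(\eps\Lambda)$. Markov's inequality applied to Proposition~\ref{prop:main} completes the proof.
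\end{proof}

\begin{remark}[$k$-median]\label{rem:median}
The proof does not use centroids. It applies unchanged in a Hilbert space with the centers restricted to a given set, where $\opt_k$ and stability refer to that set. For $0<z\le2$, Schoenberg's theorem \cite{Sch38} gives a map $\phi$ from $\R^d$ to a Hilbert space with $\|\phi(p)-\phi(x)\|^2=\|p-x\|^z$. So Theorem~\ref{thm:upper} holds for all these costs. We do not claim that its dependence on $\beta$ is optimal for $z<2$.
\end{remark}

\section{Lower Bounds}
We first recall a proof of Theorem~\ref{thm:lower}(a), on the instance of \cite{BCPSS24}. Take $k$ copies of the standard basis of $\R^N$, where $N=\lfloor1/(16\eps^2)\rfloor$. Place them far enough apart that the instance is $\beta$-stable. Let $w$ be the weight vector of a coreset, extended by zeros.

In each copy, put a center at the point with coordinates $\operatorname{sign}(1-w_p)/\sqrt N$. For a second solution, negate these coordinates. Both solutions cost at most $4kN$, and their errors differ by $4\|\mathbf1-w\|_1/\sqrt N$. Hence $\|\mathbf1-w\|_1\le2\eps\sqrt N\,kN\le kN/2$, so the coreset contains at least half of the points.

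\subsection{From Gadgets to Stable Instances}
Let $c_0\le1/100$ be a small absolute constant, chosen in Lemma~\ref{lem:subspace}.

\begin{definition}[Gadget]
An \emph{$(N,n,\nu,\delta)$-gadget} consists of
\begin{itemize}
\item $\nu$ unit vectors at pairwise distance at least $1$, called positions;
\item $N$ distinct pairs $(\ell,u)$, where $\ell$ is a position and $\|u\|\le1$, with $N/\nu$ pairs per position;
\item multiplicities $\omega\in\{1,2\}^N$, and a random tuple $y=(y_1,\dots,y_n)$ with $\|y_i\|\le1$.
\end{itemize}
For $\xi=(\xi_1,\dots,\xi_n)$ with $\|\xi_i\|\le1$, let $F_{y,\xi}(\ell,u)=\max_i(\ip{y_i}u+\ip{\xi_i}\ell)$. We require that every $w\in\R^N_{\ge0}$ with at most $c_0N$ nonzero entries satisfies
\[
\E_y\max_{\xi,\xi'}\ip{\omega-w}{F_{y,\xi}-F_{y,\xi'}}\ge\delta N .
\]
\end{definition}

\begin{lemma}\label{lem:reduce}
Let $C_1=10^4$. There is an absolute constant $C_2\ge1$ with the following property. Suppose that $\sigma\ge C_1^2$ and that $t$ is an integer with $C_1\le t\le T^*/4$. Put
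\[
\kappa=\min\Big\{\frac k4,\frac{\sigma t^2}{C_1}\Big\},\qquad
\nu^*=\frac{\kappa^2}{\sigma t^4}=\min\Big\{\frac{(T^*/t)^4}{16},\frac\sigma{C_1^2}\Big\}\ge1 .
\]
If there is a gadget with $\nu^*/256\le\nu\le\nu^*$, $n\le\kappa$ and $\delta\ge C_2\eps t$, then some $(1/\sigma)$-stable instance requires $\Omega(\sigma t^4N/n)$ input points in every $\eps$-coreset.
\end{lemma}
\begin{proof}
\emph{The instance.} Let $G=\lfloor\kappa/(\nu t^2)\rfloor$ and $H=\lfloor\kappa/n\rfloor$. Both are positive, the first because $\kappa/(\nu^*t^2)=\sigma t^2/\kappa\ge C_1$. Take $t^2$ orthogonal copies of the space of positions, and write $\ell^{(b)}$ for the vector $\ell$ in copy $b$. A \emph{component} consists of the points
\[
p=(t\ell^{(b)},\ 4e_h,\ u,\ 0),\qquad b\in[t^2],\ h\in[H],\ (\ell,u)\text{ in the gadget},
\]
with multiplicities $\omega$. Here $e_1,\dots,e_H$ are orthonormal. Thus a component contains $t^2H$ copies of the gadget.

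The points with a given $b$ and $\ell$ form a cluster with center $(t\ell^{(b)},0,0,0)$ and radius at most $\sqrt{17}$. Its mass lies between $W$ and $2W$, where $W=HN/\nu$. Cluster centers are at least $t$ apart.

Take $G$ components, which have at most $\kappa$ clusters in total. Bring the number of clusters to exactly $k$ by adding \emph{fillers}. These are the vertices of a regular simplex of side $t_0=\sqrt{C_1\kappa/\sigma}$, each with multiplicity $W$. Note that $50\le t_0\le t$. Place the components and the simplex very far from each other.

\emph{Stability.} Let $V$ be the sum of the optimal $1$-means costs of the $k$ clusters. Each of these costs is at most $34W$, and $\opt_k\le V\le34W\kappa$. The open balls of radius $t_0/2$ around the cluster centers are disjoint. Given $k-1$ centers, let $e\ge1$ of these balls be empty. Then fewer than $e$ balls contain two or more centers.

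A cluster with an empty ball pays at least $W(t_0/2-5)^2\ge Wt_0^2/16$. A cluster with one center in its ball pays at least its $1$-means cost. Indeed, a point served from outside the ball pays at least $100$, which exceeds its squared distance to any point in the convex hull of the cluster. Therefore
\[
\opt_{k-1}\ge V+e\,(Wt_0^2/16-68W)\ge V+Wt_0^2/32\ge(1+1/\sigma)V .
\]

\emph{The solutions.} Suppose that a coreset has at most $c_0Gt^2HN/2$ points. Then in some component, at least half of the gadget copies contain at most $c_0N$ coreset points. Put a center at every cluster center of the other components, and at all but $Hn$ of the fillers. Given $y$ and tuples $\xi^{bh}$, serve the chosen component with the $Hn$ centers
\[
x_{h,i}=\Big(\sum_b(\xi_i^{bh})^{(b)},\ te_h,\ ty_i,\ *\Big),
\]
where the last coordinate is chosen so that $\|x_{h,i}\|^2=3t^2$. This uses at most $k$ centers.

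Because of the coordinate $4e_h$, a point with index $h$ has a nearest center with index $h$. So its cost is
\[
\|p\|^2+3t^2-8t-2t\,F_{y,\xi^{bh}}(\ell,u).
\]
The total cost is $O(W\kappa+W\kappa t_0^2+W\nu t^4)=O(W\nu^*t^4)=O(HNt^4)$.

By the gadget property and linearity of expectation, there are a single $y$ and two choices of the tuples $\xi^{bh}$ whose coreset errors differ by at least $2t\cdot(t^2H/2)\cdot\delta N$. The contributions from outside the component cancel in this difference. Hence $\delta=O(\eps t)$, which is a contradiction for large $C_2$. Finally, $Gt^2HN\gtrsim\kappa^2N/(\nu n)\ge\sigma t^4N/n$.
\end{proof}

\subsection{Three Gadgets}
\begin{lemma}[Subspace Gadget]\label{lem:subspace}
For every $\nu^*\ge1$ there is a gadget with $\nu=N\in[\nu^*/2,\nu^*]$, $n\le5N$, $\delta=1/100$ and $N/n\gtrsim\log(2+\nu^*)/\log\log(16+\nu^*)$.
\end{lemma}
\begin{proof}
For $a\ge1$ let $L=2^a-1$, which is the number of hyperplanes through $0$ in $\F_2^a$. A \emph{map} is a linear map $\F_2^a\to\F_2^L$, and a \emph{piece} is the restriction of a map to such a hyperplane. There are $N_a=L2^{L(a-1)}$ pieces. Each map has $L$ pieces, and each piece extends to $2^L$ maps. Two distinct extensions of a piece agree only on its hyperplane, so they share no other piece.

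Represent each map and each piece by the normalized indicator vector of its graph in $\F_2^a\times\F_2^L$. These graphs are subspaces. So a map has inner product $2^{-1/2}$ with its own pieces and at most $2^{-3/2}$ with all other pieces. Distinct pieces have inner product at most $1/2$.

Choose the largest $a$ with $N_a\le\nu^*$. Then $L\gtrsim\log(2+\nu^*)/\log\log(16+\nu^*)$. Take $\lfloor\nu^*/N_a\rfloor$ orthogonal copies of this system, with $N$ pieces and $2^LN/L$ maps in total. The pieces are the positions, and $u=1\in\R$ in every pair. Let $n=1+4N/L$, $y_1=2^{-3/2}$ and $y_i=0$ for $i>1$.

Let $\mathcal M$ be a set of at most $4N/L$ maps. Take $\xi_1=0$ and let $\xi_2,\dots,\xi_n$ list $\mathcal M$, padded with zeros. Then $F_{y,\xi}=2^{-3/2}(1+I_{\mathcal M})$, where $I_{\mathcal M}$ indicates the pieces that belong to some map in $\mathcal M$. Define the seminorm
\[
\|v\|_*=\max_{\mathcal M}|\ip v{I_{\mathcal M}}|\le\|v\|_1 .
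\]
It suffices to find $\omega$ with $\|\omega-w\|_*\ge(1/24-c_0)N$ for all $w\ge0$ that have at most $c_0N$ nonzero entries.

Give the pieces independent uniform signs $\chi$, and call a map positive if all its pieces are positive. Given that a piece is positive, its $2^L$ extensions are positive independently, each with probability $2^{1-L}$. So in expectation, the positive maps cover at least $(1-e^{-2})N/2$ pieces. The expected number of positive maps is $N/L$, so there are more than $4N/L$ of them with probability at most $1/4$. Thus $\E\|\chi\|_*\ge N/6$.

Set $\omega=(3+\chi)/2$. For a fixed $w$, symmetry and the triangle inequality give $\E\|\omega-w\|_*\ge\frac12\E\|\chi\|_*\ge N/12$. By the bounded differences inequality,
\[
\Pr[\|\omega-w\|_*<N/24]\le e^{-N/288}.
\]
There are at most $\exp(O(c_0\log(1/c_0))N)$ nonnegative integer vectors with at most $c_0N$ nonzero entries and sum at most $7N$. For small enough $c_0$, some $\omega$ therefore satisfies $\|\omega-w\|_*\ge N/24$ for all of them. Rounding up extends this to real $w$ with $\|w\|_1\le6N$, at a loss of $c_0N$.

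Finally, let $\|w\|_1>6N$. A uniformly random map contains a given piece with probability $L/N$. So some $4N/L$ maps cover at least half the weight of $w$, and $\|\omega-w\|_*\ge3N-2N=N$.
\end{proof}

The other two gadgets have the single position $\ell=1\in\R$ and $\omega=\mathbf1$, so each $\xi_i$ is a number in $[-1,1]$. Both use H\"older's inequality in the form $\E|X|\ge(\E X^2)^{3/2}/(\E X^4)^{1/2}$. The estimate in the next proof is the classical mixed-norm argument of Littlewood.

\begin{lemma}[Tensor Gadget]\label{lem:tensor}
For integers $r\ge2$ and $h\ge1$ there is a gadget with $\nu=1$, $N=h^r$, $n=rh$ and $\delta=c(r)h^{-(r-1)/2}$, where $0<c(r)\le1$.
\end{lemma}
\begin{proof}
The tuple $y$ lists orthonormal vectors $e_{a,i}$, for $a\in[r]$ and $i\in[h]$. For $\mathbf i\in[h]^r$ let $u_{\mathbf i}=r^{-1/2}\sum_ae_{a,i_a}$. Given $z\in\{0,1\}^{r\times h}$, the choice $\xi_{a,i}=r^{-1/2}(1-z_{a,i})$ gives
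\[
F_{y,\xi}(1,u_{\mathbf i})=r^{-1/2}\Big(2-\prod_az_{a,i_a}\Big).
\]
Let $\Psi(z)=\sum_{\mathbf i}(1-w_{\mathbf i})\prod_az_{a,i_a}$. Since $\Psi(0)=0$, it suffices to bound the maximum of $|\Psi|$ over $0/1$ arguments from below. By multilinearity, this is at least $2^{-r}$ times its maximum over $\pm1$ arguments.

Choose uniform signs in rows $2,\dots,r$, and let $X_i$ be the coefficient of $z_{1,i}$. The fourth-moment Khintchine inequality, applied to each row, gives $\E X_i^4\le3^{r-1}(\E X_i^2)^2$. Let $N_i\le h^{r-1}$ be the number of zeros of $w$ with $i_1=i$. Then
\[
\E|X_i|\ge3^{-(r-1)/2}\sqrt{N_i}\ge(3h)^{-(r-1)/2}N_i .
\]
Now take $z_{1,i}$ to be the sign of $X_i$ and use $\sum_iN_i\ge N/2$.
\end{proof}

\begin{lemma}[Parity Gadget, after \cite{HHLX26}]\label{lem:parity}
For even $D\ge2$ there is a gadget with $\nu=1$, $N=2^{D/2}$, $n=D+1$ and $\delta=1/(5D^2\sqrt N)$.
\end{lemma}
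\begin{proof}
Let $U=\{(\alpha,\alpha^3):\alpha\in\F_N\}$, viewed as a subset of $\{0,1\}^D$. Four elements of $U$ sum to zero modulo $2$ only if they are equal in pairs. Use the vectors $u/\sqrt D$ for $u\in U$. For uniform $z\in\{0,1\}^D$ and $0\le i\le D$ put
\[
y_i=iz/D^{3/2},\qquad \xi_i^\pm=\big(-i^2/2\pm(-1)^i/4\big)/D^2 .
\]
For both signs, the maximum defining $F$ is attained at $i=\ip zu$. So $F_{y,\xi^+}-F_{y,\xi^-}=(-1)^{\ip zu}/(2D^2)$. The sum $X=\sum_u(1-w_u)(-1)^{\ip zu}$ satisfies $\E X^2\ge N/2$ and $\E X^4\le3(\E X^2)^2$. Hence $\E|X|\ge\sqrt{N/6}$.
\end{proof}

\subsection{Choosing the Parameters}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)--(d)]
Since $M\le2k\sqrt\sigma/\eps^2$, part (a) suffices when $\sigma$ is bounded. So assume that $\sigma$ exceeds a large constant. Then $T^*\ge\sigma^{1/4}$ is large as well. Also $\beta\le1/\sigma$, so the instances of Lemma~\ref{lem:reduce} are $\beta$-stable.

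\emph{Large error.} Let $c_1=1/(100C_2)$ and $\eps_0=c_1/C_1$. Suppose that $4c_1/T^*\le\eps\le\eps_0$, and take $t=\lfloor c_1/\eps\rfloor$. The subspace gadget has $\delta\ge C_2\eps t$ and $n\le5\nu^*\le\kappa$. Lemma~\ref{lem:reduce} gives the lower bound
\[
\Omega\Big(\frac\sigma{\eps^4}\cdot\frac{\log(2+\nu^*)}{\log\log(16+\nu^*)}\Big),\qquad \nu^*\asymp\min\{\tau^2,\sigma\}.
\]
If $\tau^2\le\sigma$, this and (a) give $\Omega(M/\log\log(16+\tau))$. If $\tau^2>\sigma$, then $\log(1+\tau)\le\log(2\sqrt\sigma)+\tau/\sqrt\sigma$. So $M\lesssim k\eps^{-2}+\sigma\eps^{-4}\log\sigma$, and the same conclusion holds. This proves (b).

A lower bound for some error also holds for every smaller error. So we also obtain $\Omega(M)$ whenever $\tau\le1$ is bounded below by a positive constant.

\emph{Small error.} We may now assume that $\tau$ is below a small constant, which in (c) may depend on $B$. Take $t=\lfloor T^*/4\rfloor$. Then $\nu^*\le256$ and $\kappa\ge k/64$, and $\delta_0=C_2\eps t\asymp\sqrt\tau$ is small. Note that $\sigma t^4\delta_0^{-2}\asymp k\sqrt\sigma/\eps^2\asymp M$.

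For (c), use the tensor gadget with $r=\lceil4B\rceil+1$ and the largest $h$ for which $\delta\ge\delta_0$. Then $N/n=\Omega_B(\delta_0^{-2})$. From $h^{(r-1)/2}\le1/\eps\le k^B$ we get $h\le\sqrt k$. So $n\le\kappa$ and Lemma~\ref{lem:reduce} applies, unless $k=O_B(1)$, in which case (a) suffices.

For (d), use the parity gadget with the largest $D$ for which $\delta\ge\delta_0$. Then $D\lesssim\log(1/\eps)$ and $N/n\gtrsim\delta_0^{-2}D^{-5}$. Lemma~\ref{lem:reduce} applies unless $n>\kappa$. In that case $k\lesssim\log(1/\eps)$, and again (a) suffices.
\end{proof}

\begin{remark}[Independent sampling needs $k\log k$]\label{rem:iid}
Take $k$ far-apart copies of $\{-1,1\}$ and let $A$ consist of their midpoints, so that $\mu$ is uniform. Consider the solutions that omit one midpoint. They show that Algorithm~\ref{alg:iid} succeeds only if every copy receives $(1\pm2\eps)m/k$ samples. For $\eps\le1/4$ this requires $m\ge k$.

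Suppose that $k\le m\le ck\eps^{-2}\log k$, with $c$ small and $k$ large. By the binomial tail bound of \cite{Slu77}, each count is too large with probability at least $k^{-1/2}$. Multinomial counts are negatively associated, so the algorithm succeeds with probability at most $(1-k^{-1/2})^k=o(1)$.
\end{remark}

\begin{thebibliography}{BCPSS24}\small
\bibitem[BCPSS24]{BCPSS24} N. Bansal, V. Cohen-Addad, M. Prabhu, D. Saulpic, C. Schwiegelshohn. Sensitivity sampling for $k$-means: worst case and stability optimal coreset bounds. FOCS 2024. arXiv:2405.01339.
\bibitem[CK26]{CK26} A. Carmel, R. Krauthgamer. Coresets for $k$-means: when does uniform sampling suffice? arXiv:2610.31491.
\bibitem[CLSS22]{CLSS22} V. Cohen-Addad, K. G. Larsen, D. Saulpic, C. Schwiegelshohn. Towards optimal lower bounds for $k$-median and $k$-means coresets. STOC 2022.
\bibitem[CLSSS22]{CLSSS22} V. Cohen-Addad, K. G. Larsen, D. Saulpic, C. Schwiegelshohn, O. A. Sheikh-Omar. Improved coresets for Euclidean $k$-means. NeurIPS 2022.
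\bibitem[CMRT26]{CMRT26} D. Chakraborty, S. Mukherjee, G. V. Revankar, H.-S. Tran. Beyond worst-case coreset bounds for $k$-clustering via determinantal sampling. arXiv:2609.06394.
\bibitem[EA07]{EA07} D. Eisenstat, D. Angluin. The VC dimension of $k$-fold union. Inform. Process. Lett., 2007.
\bibitem[FL11]{FL11} D. Feldman, M. Langberg. A unified framework for approximating and clustering data. STOC 2011.
\bibitem[HHLX26]{HHLX26} J. Hu, L. Huang, J. Li, B. Xu. Tight coreset bounds for $(k,z)$-clustering in Euclidean and doubling metrics. arXiv:2610.34373.
\bibitem[HHX26]{HHX26} J. Hu, L. Huang, B. Xu. When is uniform sampling optimal? Coresets for distributional clustering. arXiv:2611.20641.
\bibitem[HLW24]{HLW24} L. Huang, J. Li, X. Wu. On optimal coreset construction for Euclidean $(k,z)$-clustering. STOC 2024.
\bibitem[JLS23]{JLS23} A. Jambulapati, Y. P. Liu, A. Sidford. Chaining, group leverage score overestimates, and fast spectral hypergraph sparsification. STOC 2023.
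\bibitem[Lee23]{Lee23} J. R. Lee. Spectral hypergraph sparsification via chaining. STOC 2023.
\bibitem[LS10]{LS10} M. Langberg, L. J. Schulman. Universal $\eps$-approximators for integrals. SODA 2010.
\bibitem[LT91]{LT91} M. Ledoux, M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[ORSS12]{ORSS12} R. Ostrovsky, Y. Rabani, L. J. Schulman, C. Swamy. The effectiveness of Lloyd-type methods for the $k$-means problem. J. ACM, 2012.
\bibitem[PSS26]{PSS26} M. Prabhu, C. Schwiegelshohn, S. Shyam. The price of capacities for clustering coresets. arXiv:2612.07399.
\bibitem[PSSW26]{PSSW26} M. Prabhu, C. Schwiegelshohn, S. Shyam, E. Waingarten. Coresets for capacitated clustering via dual concentration. arXiv:2611.09600.
\bibitem[Sch38]{Sch38} I. J. Schoenberg. Metric spaces and positive definite functions. Trans. Amer. Math. Soc., 1938.
\bibitem[Slu77]{Slu77} E. V. Slud. Distribution inequalities for the binomial law. Ann. Probab., 1977.
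\bibitem[Tal14]{Tal14} M. Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.
\bibitem[vH18]{vH18} R. van Handel. Chaining, interpolation, and convexity. J. Eur. Math. Soc., 2018. arXiv:1508.05906.
\end{thebibliography}

\appendix
\section{Missing Proofs from the Chaining Analysis}\label{app}
\subsection{Useful Facts}
Talagrand's functional is $\gamma_2(\md)=\inf\sup_S\sum_{n\ge0}2^{n/2}\operatorname{diam}A_n(S)$. The infimum is over refining sequences of partitions, with one part for $n=0$ and at most $2^{2^n}$ parts for $n\ge1$, and $A_n(S)$ is the part containing $S$. Dudley's bound states that $\gamma_2(\md)\lesssim\int_0^\infty\sqrt{\log\cN(\md,\zeta)}\,d\zeta$.

\begin{fact}[{\cite[\S4.1]{Tal14}}; see also \cite{vH18}]\label{fact:convex}
Equip the unit ball of a Euclidean space with the distance given by any seminorm. Let $\epsilon_n$ be the least radius at which fewer than $2^{2^n}$ balls cover it. Then $\gamma_2\lesssim(\sum_{n\ge0}2^n\epsilon_n^2)^{1/2}$.
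\end{fact}

\begin{fact}[{The dual Sudakov argument, \cite[\S3.3]{LT91}}]\label{fact:shift}
Equip a Euclidean ball of radius $R$ with the distance $\md$ given by a seminorm $\|\cdot\|_*$. For all $\lambda,\zeta>0$,
\[
\log\cN(\md,\zeta)\le\lambda^2R^2/2-\log\Pr[\|g\|_*\le\lambda\zeta/4].
\]
In particular, $\log\cN(\md,\zeta)\lesssim R^2(\E\|g\|_*)^2/\zeta^2$.
\end{fact}
Indeed, take a maximal set of points at pairwise distance more than $\zeta/2$. The balls of radius $\zeta/4$ around them are disjoint. After dilation by $\lambda$, each has Gaussian measure at least $e^{-\lambda^2R^2/2}$ times that of the centered ball.

\subsection{Proof of Lemma~\ref{lem:compare}}
Given a sequence of partitions as above, take an independent standard Gaussian $g_{n,A}$ for each part $A$ at each stage $n\ge1$. Let
\[
Y_S=\sum_{n\ge1}\operatorname{diam}(A_{n-1}(S))\,g_{n,A_n(S)} .
\]
The first stage that separates $S$ from $S'$ shows that $\E(Y_S-Y_{S'})^2\ge\md(S,S')^2$. A union bound gives $\E\sup_{n,A}2^{-n/2}|g_{n,A}|\lesssim1$. Therefore
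\begin{equation}\label{eq:gamma}
\Gamma_0(\md)\lesssim\gamma_2(\md).
\end{equation}
With Dudley's bound this proves (i) for $\alpha=0$. For $\alpha>0$, take a smallest partition into sets of diameter at most $\alpha/2$, and replace each element by a representative of its part. This changes distances by at most $\alpha$. At every scale $\zeta$, the representatives can be partitioned into at most $\cN(\md,\max\{\zeta,\alpha/2\})$ sets of diameter at most $\zeta$. Applying the case $\alpha=0$ to them proves (i).

For (ii), let $Y$ be a sum of independent processes that nearly attain the values $\Gamma_{\alpha_l}(\md_l)$, and let $\alpha^2=\sum_l\alpha_l^2$. Minkowski's inequality gives $\|z_S-z_{S'}\|\le\|Y_S-Y_{S'}\|_{L_2}+\alpha$. Take a maximal subfamily of the $z_S$ at pairwise distance more than $2\alpha$. On it we have $\|z_S-z_{S'}\|\le2\|Y_S-Y_{S'}\|_{L_2}$. By the Sudakov--Fernique inequality, the expected maximum over the subfamily is at most $2\E\max_SY_S$. Passing to the whole family adds at most $2\alpha\E\|g\|\le2\alpha\sqrt n$. \qed

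\subsection{Proof of Lemma~\ref{lem:dir}}
Write $\|v\|_*^2=\sum_q\omega_q\max_i\ip{e_q}{v_i}^2$ and $\Sigma=\sum_q\omega_qe_qe_q^\top$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Sigma$, extended by zeros. They sum to at most $1$, so $\sum_{b\ge0}2^b\lambda_{2^b}\le2$. Also $\|v\|_*^2\le\sum_iv_i^\top\Sigma v_i$. For an orthogonal projection $\Pi$ and independent standard Gaussian vectors $g_1,\dots,g_k$,
\begin{equation}\label{eq:mean}
\E\|(\Pi g_i)_i\|_*^2\lesssim\log k\sum_q\omega_q\|\Pi e_q\|^2=\log k\cdot\operatorname{tr}(\Pi\Sigma).
\end{equation}

We estimate the numbers $\epsilon_n$ for the unit ball $\sum_i\|v_i\|^2\le1$. Let block $b$ be the span of the eigenvectors with indices in $[2^b,2^{b+1})$, taken in each of the $k$ coordinates $v_i$. For $L=2^n$, split the blocks into three groups.
\begin{itemize}
\item Replace the blocks with $2^b>L$ by zero. The squared error is at most $\lambda_L$.
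\item Cover the blocks with $L/k^2<2^b\le L$ jointly, using Fact~\ref{fact:shift} and \eqref{eq:mean}. With $e^{O(L)}$ points, the squared error is $O(L^{-1}\log k\sum_b2^b\lambda_{2^b})$, where the sum is over these blocks.
\item Cover each block with $2^b\le L/k^2$ at Euclidean radius $k2^b/L$. Its dimension is at most $k2^b$. So the product of these covers has logarithmic size at most $\sum_bk2^b\log(3L/(k2^b))=O(L)$. The squared error is at most $\sum_b\lambda_{2^b}k^24^b/L^2$.
\end{itemize}
Thus, for an absolute constant $n_0$,
\[
2^n\epsilon_{n+n_0}^2\lesssim L\lambda_L+\log k\sum_{L/k^2<2^b\le L}2^b\lambda_{2^b}+\sum_{2^b\le L/k^2}2^b\lambda_{2^b}\,\frac{k^22^b}L .
\]
Now sum over $n$. The first and third terms contribute $O(1)$. Each block occurs in the second term for $O(\log k)$ values of $n$. Since also $\epsilon_n\le1$, we get $\sum_n2^n\epsilon_n^2\lesssim\log^2k$. Fact~\ref{fact:convex} and \eqref{eq:gamma} give $\Gamma_0(\ddir)\lesssim\sqrt s\log k$.

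For the second bound, Fact~\ref{fact:shift} and \eqref{eq:mean} give $\log\cN(\ddir,\zeta)\lesssim s\zeta^{-2}\log k$. On our family $\ddir\le2$, so Lemma~\ref{lem:compare}(i) gives $\Gamma_\eps(\ddir)\lesssim\sqrt{s\log k}\,\log(2/\eps)$. Also $\Gamma_\eps\le\Gamma_0$. The smaller of the two bounds is $O(\sqrt s\,\Xi)$. \qed

\subsection{Proof of Lemma~\ref{lem:int}}
The lifted tuple $(v_i,\|v_i\|)_{i\in[k]}$ lies in a Euclidean ball of radius $\sqrt{2s}$. In these coordinates, $\md_J$ is the largest absolute value of $N=k|J|+k$ linear forms of norm at most $1$. By \v Sid\'ak's inequality, a standard Gaussian vector keeps all of them within $[-y,y]$ with probability at least $\Pr[|g|\le y]^N$, where $g$ is a standard Gaussian. So Fact~\ref{fact:shift} with $\lambda=4y/\zeta$ gives
\[
\log\cN(\md_J,\zeta)\le16sy^2/\zeta^2-N\log\Pr[|g|\le y]\qquad(y>0).
\]
Let $\zeta_1=\sqrt{s/N}$. For $\zeta\le\zeta_1$ take $y=\zeta/\zeta_1$, which gives $O(N\log(2\zeta_1/\zeta))$. This range contributes $O(\sqrt s)$ to the integral in Lemma~\ref{lem:compare}(i).

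For $\zeta_1<\zeta<\eta$ take $y^2=2\log(2+N\zeta^2/s)$. Since $\Pr[|g|>y]\le e^{-y^2/2}$, this gives $O(s\Theta/\zeta^2)$. For $\zeta\ge\eta$, one part suffices for the truncated metric. The rest of the integral therefore runs from $\max\{\zeta_1,\eps/4\}$ to $\eta$, and it is $O(\sqrt{s\Theta}\min\{\Theta,\log(2+\eta/\eps)\})$. \qed

\end{document}
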